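\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\ph}{\varphi}
\newcommand{\Ys}{Y_{\rm sm}}
\newcommand{\Yr}{Y_{\rm reg}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hol}{Hol}

\begin{document}
\title{Characterizations of the ball among Lempert domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lempert domain with a quotient of finite volume is biholomorphic to the ball if its Carath\'eodory metric is smooth and strongly convex near one point. In dimension two it suffices that this hold near one tangent vector. Neither convexity of the domain nor regularity of its boundary is assumed. We also prove that a smooth strongly convex Finsler metric of finite volume with complex geodesics in all directions is complex hyperbolic.
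\end{abstract}
\maketitle

\section*{Introduction}

A Lempert domain is, roughly speaking, a domain on which the Carath\'eodory and Kobayashi extremal problems have the same answer. Bounded convex domains are examples \cite{Le}, and so is the symmetrized bidisc. Agler, Lykova and Young \cite{ALY} showed that the disc, the bidisc and the symmetrized bidisc can be recognized within this class from their Carath\'eodory extremal functions; see also \cite{KZ}. Their hypotheses are intrinsic and say nothing about the boundary.

The classical characterizations of domains by their automorphisms are of another kind. A bounded domain with $C^2$ boundary and a compact quotient is a ball \cite{Wo,Ro}, and Zimmer \cite{Zi} extended this to pseudoconvex domains with quotients of finite volume. A bounded convex domain with a compact quotient is symmetric \cite{Fr}, and Kuai, Liu and Wu \cite{KLW} have recently obtained the same conclusion for finite volume. All these theorems rest on the shape of the boundary. On the other hand, Markovic \cite{Ma} proved that the Teichm\"uller spaces of the five-punctured sphere and of closed surfaces of genus at least two are not Lempert domains. These spaces have quotients of finite volume and are not symmetric. We are led to ask: \emph{must a Lempert domain with a quotient of finite volume be symmetric?}

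We show that such a domain is a ball under a local hypothesis on the Carath\'eodory metric. \emph{It is enough that the metric be smooth and strongly convex near a single point} (Theorem \ref{main}). \emph{In $\C^2$ it is enough that it be so near a single tangent vector} (Theorem \ref{surface}). The second statement contains Markovic's theorem for the five-punctured sphere. Earlier characterizations of the ball by invariant metrics, such as \cite{St,DWW}, assume that the metric is Hermitian. Here that is the main thing to be proved. We do not settle the question in the absence of any smoothness.

The method also applies to the Finsler metrics of holomorphic curvature $-4$ studied by Faran \cite{Fa} and by Abate and Patrizio \cite{AP}. Theorem \ref{finsler} is a complex analogue of Akbar-Zadeh's theorem \cite{AZ} that a compact Finsler manifold of constant negative flag curvature is Riemannian.

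Several of our tools have earlier sources. The lift of a complex geodesic to the cotangent bundle is Lempert's dual map \cite{Le}. The structure found in Section \ref{cot} is hypersymplectic in the sense of Hitchin \cite{Hi}, and the description of curvature by a quartic form is familiar from hyperk\"ahler geometry. The use of subharmonicity in Section \ref{sub} is modelled on the work of Forni \cite{Fo} and Filip \cite{Fi} on Hodge norms along Teichm\"uller discs. The idea of improving a Carath\'eodory extremal by taking limits under a dynamical system occurs in \cite{Ma,GM}.

In Section \ref{prelim} we fix terminology. In Section \ref{cot} we show that regularity of the metric propagates along complex geodesics. In Section \ref{sub} we construct an invariant of order five which must vanish when there is a quotient of finite volume. The three theorems are proved in Sections \ref{ball}, \ref{two} and \ref{fins}.

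\section{The Carath\'eodory metric and its dual}\label{prelim}

Throughout, $n\ge2$, smooth means $C^\infty$, and the disc $\D$ and the ball $\B_n$ carry their invariant metrics of holomorphic curvature $-4$. The \emph{Carath\'eodory metric} of a domain $\Omega\subseteq\C^n$ is
\[
\gamma(x,v)=\sup\{|dF_x(v)|:F\in\hol(\Omega,\D),\ F(x)=0\}.
\]
As in \cite{ALY}, a \emph{Lempert domain} is a taut domain on which the Carath\'eodory and Kobayashi problems have the same positive value for every nondegenerate datum. We use this only for infinitesimal datums: $\gamma(x,\cdot)$ is a norm, and every $(x,v)$ with $\gamma(x,v)=1$ equals $(\ph(0),\ph'(0))$ for some $\ph\in\hol(\D,\Omega)$. From now on $\Omega$ is a Lempert domain.

Let $Y=\Omega\times(\C^n\setminus\{0\})$ be the set of nonzero covectors $\eta=(x,\xi)$, with projection $\pi:Y\to\Omega$ and dilations $c\eta=(x,c\xi)$. The \emph{dual metric} is
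\[
H(x,\xi)=\max\{|\xi\cdot v|:\gamma(x,v)=1\},\qquad \xi\cdot v=\textstyle\sum\xi_jv_j.
\]

\begin{defin}
$\Ys$ is the largest open subset of $Y$ on which $H$ is smooth. A covector is \emph{regular} if it lies in $\Ys$ and the real Hessian of $H^2$ in $\xi$ is positive definite there. Otherwise it is \emph{singular}. The open set of regular covectors is $\Yr$.
\end{defin}

The Legendre transformation matches regular covectors with the vectors near which $\gamma$ is \emph{smooth and strongly convex}, meaning that $\gamma$ is smooth and the real Hessian of $\gamma^2$ in $v$ is positive definite.

\begin{defin}
$\Omega$ \emph{has a quotient of finite volume} if, for some discrete subgroup $\Gamma$ of $\Aut\Omega$, the set $\{H\le1\}/\Gamma$ has finite volume for the invariant Lebesgue measure $dx\,d\xi$.
\end{defin}

This holds if $\Omega/\Gamma$ is compact. It also holds if $\Omega/\Gamma$ has finite Kobayashi--Eisenman volume, because $H(f(0),\xi)\ge|\xi\circ df_0|$ for $f\in\hol(\B_n,\Omega)$. For bounded $\Omega$ it holds if the volume is finite in the Bergman or K\"ahler--Einstein metric, because these metrics dominate a multiple of $\gamma$.

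\subsection{Complex geodesics}
For every $F\in\hol(\Omega,\D)$,
\begin{equation}\label{SP}
H(x,dF_x)+|F(x)|^2\le1.
\end{equation}
The differentials $dF_x$ with $F(x)=0$ form a compact convex balanced set whose support function is $\gamma(x,\cdot)$. They therefore fill the unit ball of $H(x,\cdot)$. Thus, if $\eta=(x,\xi)$ and $H(\eta)=1$, there is an $F$ with $F(x)=0$ and $dF_x=\xi$. We call it a \emph{Carath\'eodory extremal for $\eta$}.

Choose $\ph\in\hol(\D,\Omega)$ with $\ph(0)=x$ and $\xi\cdot\ph'(0)=1$. By Schwarz's lemma $F\circ\ph$ is the identity, so $\ph$ is a complex geodesic. Put
\[
\Phi_\eta(\zeta)=(\ph(\zeta),dF_{\ph(\zeta)}),\qquad\Phi_{r\eta}=r\Phi_\eta\quad(r>0).
\]
Then $\Phi_\eta:\D\to Y$ is holomorphic and
\begin{equation}\label{HPhi}
H(\Phi_\eta(\zeta))=(1-|\zeta|^2)H(\eta).
\end{equation}
Define vector fields of type $(1,0)$ on $\Ys$ by
\[
V=2\sum\xi_j\frac{\partial}{\partial\xi_j},\qquad
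W=2\sum\Big(H_{\xi_j}\frac{\partial}{\partial x_j}-H_{x_j}\frac{\partial}{\partial\xi_j}\Big).
\]

\begin{lemma}
Let $\Phi=\Phi_\eta$. Whenever $\Phi(\zeta)\in\Ys$ we have, at that point,
\begin{equation}\label{ode}
(1-|\zeta|^2)\Phi'=W-\bar\zeta V.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $H(\eta)=1$. Write $\Phi=(\ph,p)$. The function
\[
\xi\mapsto H(\ph(\zeta),\xi)-(1-|\zeta|^2)\re(\xi\cdot\ph'(\zeta))
\]
has a minimum at $p(\zeta)$, so $2H_\xi=(1-|\zeta|^2)\ph'$. The left side of \eqref{SP} has a maximum at $\ph(\zeta)$, so $H_{x_j}+\sum_kH_{\xi_k}F_{x_kx_j}+\bar\zeta p_j=0$. Hence $-2H_x=(1-|\zeta|^2)p'+2\bar\zeta p$.
\end{proof}

Let $g^\theta_t$ be the local flow of $e^{i\theta}W+e^{-i\theta}\overline W$, and let $g_t=g_t^0$. By \eqref{ode}, for $\eta\in\Ys$ and for as long as the flow is defined,
\begin{equation}\label{flow}
g^\theta_t\eta=\cosh^2t\cdot\Phi_\eta(e^{i\theta}\tanh t).
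\end{equation}
Consequently $\Phi_\eta$ does not depend on the choice of $F$ and $\ph$. By tautness and Montel's theorem, $\Phi_\eta(\zeta)$ is continuous on $\Ys\times\D$. By \eqref{flow} and Cauchy's formula it is smooth near $\Ys\times\{0\}$.

Let $m_\zeta(w)=(w+\zeta)/(1+\bar\zeta w)$. Replacing $\ph,F$ by $\ph\circ m_\zeta$, $m_\zeta^{-1}\circ F$ gives, when $\Phi_\eta(\zeta)\in\Ys$,
\begin{equation}\label{mob}
\Phi_{\Phi_\eta(\zeta)}(w)=(1+\bar\zeta w)^2\,\Phi_\eta(m_\zeta(w)).
\end{equation}

\section{The geometry of the cotangent bundle}\label{cot}

Tangent vectors to $Y$ are of type $(1,0)$ unless they carry a bar. A vector is \emph{vertical} if it is tangent to a fibre of $\pi$. Subscripts, as in $H_{u\bar w}$, denote derivatives along constant vector fields in the coordinates $(x,\xi)$. On $\Ys$ put
\[
\lambda=\sum\xi_j\,dx_j,\qquad\omega=d\lambda,\qquad h(u,w)=H_{u\bar w},\qquad\sigma u=\partial_{\bar u}W.
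\]
Thus $h$ is a Hermitian form and $\sigma$ is conjugate-linear. The definitions and the homogeneity of $H$ give $VH=\lambda(W)=H$, $WH=\lambda(V)=0$, $\sigma V=W$ and
\begin{equation}\label{basic}
\omega(V,w)=2\lambda(w),\qquad\omega(w,W)=2H_w,\qquad\omega(w,\sigma u)=2h(w,u).
\end{equation}

\subsection{A connection and its curvature}

\begin{lemma}\label{sigma}
We have $\sigma^2=1$ and $\omega(\sigma u,\sigma w)=-\overline{\omega(u,w)}$. The form $h$ is an indefinite K\"ahler metric. Its connection $\nabla$ preserves $\sigma$ and $\omega$, and
\begin{equation}\label{nabla}
\nabla_uV=u,\quad\nabla_{\bar u}V=0,\quad\nabla_uW=0,\quad\nabla_{\bar u}W=\sigma u,\quad\nabla_u\partial H=0.
\end{equation}
\end{lemma}
\begin{proof}
Applying $\partial/\partial\bar\zeta$ to \eqref{ode} at $0$ gives $\sigma W=V$. Hence $h(w,W)=-\lambda(w)$. Differentiate along $u$ and antisymmetrize in $u,w$ to obtain
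\[
h(w,\sigma u)-h(u,\sigma w)=\omega(w,u).
\]
By \eqref{basic}, $2h(w,\sigma u)=\overline{\omega(\sigma u,\sigma w)}$. This expression is skew in $u,w$, and so it equals $\omega(w,u)$. It also equals $\omega(w,\sigma^2u)$. The first two assertions follow, and $h$ is nondegenerate.

Regard $\sigma$ as a linear map $T^{0,1}\to T^{1,0}$. Since $h$ is parallel and $\omega$ is holomorphic, \eqref{basic} gives $\nabla^{0,1}\sigma=0$. On conjugating and using $\bar\sigma=\sigma^{-1}$ we get $\nabla^{1,0}\sigma=0$. So $\sigma$ is parallel, and therefore so is $\omega$. Finally $V$ is holomorphic, $\partial H=h(\cdot,V)$ and $W=\sigma V$. Differentiating these identities gives \eqref{nabla}.
\end{proof}

For a multilinear form $S$ write $S^\dagger(u_1,\dots,u_k)=\overline{S(\sigma u_1,\dots,\sigma u_k)}$. Let $K$ be the curvature of $\nabla$, which is of type $(1,1)$. For constant vector fields put
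\begin{align*}
C(u_1,u_2,u_3)&=\omega(\nabla_{u_1}u_2,u_3),\\
R(u_1,u_2,u_3,u_4)&=\partial_{\overline{\sigma u_4}}\,C(u_1,u_2,u_3)=-\omega(K(u_1,\overline{\sigma u_4})u_2,u_3),\\
Q(u_0,\dots,u_4)&=(\nabla_{u_0}R)(u_1,\dots,u_4).
\end{align*}
Both $R$ and $Q$ are tensors.

\begin{lemma}\label{curv}
The forms $C,R,Q$ are symmetric, $R^\dagger=R$, and
\[
R(V,\cdot)=R(W,\cdot)=0,\qquad Q(V,\cdot)=-R,\qquad Q(W,\cdot)=0.
\]
\end{lemma}
\begin{proof}
$C$ is symmetric because $\nabla$ has no torsion and preserves $\omega$. So $R$ is symmetric in its first three arguments. Since $\sigma$ is parallel, $K(u,\bar w)\sigma=-\sigma K(w,\bar u)$. This gives $R^\dagger(u_1,u_2,u_3,u_4)=R(u_4,u_2,u_3,u_1)$. Hence $R$ is also symmetric in its last three arguments, and $R^\dagger=R$. The symmetry of $Q$ now follows from the second Bianchi identity.

By \eqref{nabla}, $K(u,\bar w)V=0$. Thus $R(V,\cdot)=0$, and applying $\dagger$ gives $R(W,\cdot)=0$. Differentiating these two identities gives the last two.
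\end{proof}

Let $N=\ker\lambda\cap\ker\partial H$. It is the orthogonal complement of the span of $V,W$, both for $\omega$ and for $h$, and it is invariant under $\sigma$. By \eqref{ode}, \eqref{nabla} and Lemma \ref{curv}, $\nabla$ is flat along each curve $\Phi_\eta$, and $N$ is parallel along it. We always identify the tangent spaces along $\Phi_\eta$ by parallel transport. This is a holomorphic trivialization in which $N,h,\omega,\sigma$ are constant.

\subsection{Propagation of regularity}
Let $P$ be the space of vertical vectors in $N$. It is Lagrangian in $N$, and $h\ge0$ on $P$ because $H$ is convex in $\xi$. Where $h>0$ on $P$, put
\[
\beta=\max\{|H_{uu}|:u\in P,\ h(u,u)=1\}.
\]
The real Hessian of $H^2$ in $\xi$ splits along $\C\xi\oplus P$, and on $P$ it equals $4H(h(u,u)+\re H_{uu})$. So a point of $\Ys$ is regular if and only if $h>0$ on $P$ and $\beta<1$.

At a regular point $N=P\oplus\sigma P$, the sum is $h$-orthogonal, and $h<0$ on $\sigma P$. Reversing the sign of $h$ on $\sigma P$ gives a Hilbert norm $\|\cdot\|$ on $N$, for which $\sigma$ is isometric.

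Suppose $\eta$ is regular. Along $\Phi_\eta$ the space $P(\zeta)$ varies holomorphically. It is the graph of a contraction
\[
Z(\zeta):P(0)\to\sigma P(0),\qquad Z(0)=0.
\]
The matrix of $Z$ with respect to orthonormal bases $(u_j)$, $(\sigma u_j)$ is symmetric, because $P(\zeta)$ is Lagrangian. In this way the positive Lagrangian subspaces of $N$ are identified with the Siegel disc of symmetric matrices of norm less than $1$.

For vertical fields $u,u'$, the expression $\omega(u',\nabla_wu)$ is tensorial, and by \eqref{basic} and \eqref{nabla},
\begin{equation}\label{second}
\omega(u',\nabla_Wu)=-C(u,u',W)=-2H_{uu'},\qquad\omega(u',\nabla_Vu)=0.
\end{equation}
Thus $Z'(0)=-(H_{u_iu_j})$ and $\|Z'(0)\|=\beta(\eta)$.

\begin{prop}\label{propagate}
If $\eta$ is regular then so is $\Phi_\eta(\zeta)$ for every $\zeta\in\D$. In particular the flows $g_t^\theta$ are complete on $\Yr$.
\end{prop}
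\begin{proof}
Write $\Psi_\zeta(\eta)=\Phi_\eta(\zeta)$. Vary $\eta\in\Ys$ along a real curve with velocity $u$, and let $J(\zeta)$ be the resulting variation of $\Phi_\eta(\zeta)$, for small $\zeta$. It is holomorphic, and \eqref{ode} and \eqref{nabla} give $(1-|\zeta|^2)J'=\sigma J-\bar\zeta J$. Hence $J=u+\zeta\sigma u$. So, for small $\zeta$,
\begin{equation}\label{CR}
\partial_{\bar u}\Psi_\zeta=\zeta\,\partial_{\sigma u}\Psi_\zeta,\qquad
\omega(\partial_u\Psi_\zeta,\partial_w\Psi_\zeta)=\omega(u,w).
\end{equation}

Now $\Psi:\Ys\times\D\to\C^{2n}$ is continuous, and holomorphic in $\zeta$. Pairing with test functions on $\Ys$ and using the identity theorem, we see that the first equation holds in the sense of distributions for all $\zeta\in\D$. Together with $\partial_{\bar\zeta}\Psi=0$ it forms an overdetermined elliptic system. Indeed, a real covector $\vartheta$ that annihilates every $\bar u-\zeta\sigma u$ satisfies $|\vartheta(u)|=|\zeta|^2|\vartheta(u)|$, and so is zero. Therefore $\Psi$ is smooth.

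The second equation in \eqref{CR} now extends to all $\zeta\in\D$, so $\partial\Psi_\zeta$ is invertible. The real differential of $\Psi_\zeta$ is $u\mapsto\partial\Psi_\zeta(u+\zeta\sigma u)$, which is invertible as well. By \eqref{HPhi}, $H$ is smooth near $\Psi_\zeta(\eta)$.

Let $\eta$ be regular. Then $Z$ is defined on $\D$, and $\|Z\|<1$ by Schwarz's lemma. Hence $h>0$ on every $P(\zeta)$. By \eqref{ode} and \eqref{second}, $\beta(\Phi_\eta(\zeta))$ is the norm of $Z'(\zeta)$ with respect to the Carath\'eodory metrics of $\D$ and the Siegel disc. If this norm were $1$ at some point, then $Z$ would have a holomorphic left inverse and the norm would be $1$ at the origin. This contradicts $\beta(\eta)<1$.
\end{proof}

\section{A subharmonic invariant}\label{sub}

Give multilinear forms on $N$ the Hilbert--Schmidt norm, and define on $\Yr$
\[
T=H^2\,Q|_N,\qquad\tau=\|T\|^2/H.
\]
Pulling back by the dilation $\eta\mapsto c\eta$ preserves $\nabla$, $N$ and $P$. It multiplies $H$ and $h$ by $|c|$, $\omega$ and $C$ by $c$, $\sigma$ by $|c|/c$, and $HR$ by $c^2$. It follows that $\beta$, $\|HR\|$ and $\tau$ are invariant under dilations. They are also invariant under $\Aut\Omega$.

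\begin{lemma}\label{transport}
Along $\Phi_\eta$ the form $HR$ is constant, and $T(\zeta)=T(0)-\bar\zeta\,T(0)^\dagger$.
\end{lemma}
\begin{proof}
By Lemma \ref{curv}, $\nabla_X(HR)=0$ for $X=V,W,\overline V,\overline W$, and $K(X,\cdot)=0$ for these fields. Put $A(u)=\nabla_u(HR)$. Interchanging derivatives gives $(\nabla_XA)(u)=-\nabla_{\nabla_uX}(HR)$. By \eqref{nabla},
\[
\nabla_VA=-A,\qquad\nabla_WA=\nabla_{\overline V}A=0,\qquad\nabla_{\overline W}A=-A^\dagger.
\]
Since $T=HA|_N$, equation \eqref{ode} yields
\[
\partial_\zeta T=0,\qquad(1-|\zeta|^2)\partial_{\bar\zeta}T=-T^\dagger-\zeta T.
\]
The stated function solves this system, and solutions are unique along each radius.
\end{proof}

In particular $\tau\circ\Phi_\eta$ is either identically zero or nowhere zero.

Let $\Sigma=\Yr\cap\{H=1\}$ and fix $\eta\in\Sigma$. Extend $Z$ by zero on $\sigma P(0)$, so that $Z^2=0$ and $\sigma Z\sigma=Z^*$. For an operator $M$ on $N$ and a multilinear form $S$, put
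\[
(\widetilde MS)(u_1,\dots,u_k)=\sum_jS(u_1,\dots,Mu_j,\dots,u_k).
\]
Let $B=Z'(0)$ and $L=\widetilde B$. Then $L$ is nilpotent and $(LS)^\dagger=L^*S^\dagger$.

\begin{lemma}\label{lap}
{\rm(1)} Let $S$ be a nonzero form on $N$ of degree at most $5$, constant along $\Phi_\eta$, and let $\psi(\zeta)=\log\|S\|^2$, the norm being taken at $\Phi_\eta(\zeta)$. Then $\psi_{\zeta\bar\zeta}(0)\ge0$, with equality only if $LS=L^*S=0$.

{\rm(2)} Let $\tau(\eta)>0$ and $\psi=\log\tau\circ\Phi_\eta$. Then $\psi_{\zeta\bar\zeta}(0)>0$, and this number is a continuous function of $B$ and $T(0)/\|T(0)\|$ alone.

In both cases the first and second derivatives of $\psi$ at $0$ are bounded independently of $\eta$ and $S$.
\end{lemma}
\begin{proof}
Put $M=Z+Z^*$. The operator $(1+M)(1-M^2)^{-1/2}=e^M+O(|\zeta|^3)$ is an isometry from the norm at $\eta$ to the norm at $\Phi_\eta(\zeta)$. So the squared norm of a form $S$ at $\Phi_\eta(\zeta)$ is $\langle e^{2\widetilde M}S,S\rangle+O(|\zeta|^3)$. The bounds on the derivatives follow from Cauchy's estimates for $Z$. Apart from terms in $\zeta^2$, $\bar\zeta^2$ and terms of order three,
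\[
e^{2\widetilde M}=1+2\zeta L+2\bar\zeta L^*+2|\zeta|^2(LL^*+L^*L).
\]

In case (1), normalize $\|S\|=1$ and put $a=LS$, $b=L^*S$. In case (2), put $S=T(0)/\|T(0)\|$, $a=LS$, $b=L^*S-S^\dagger$, and use Lemma \ref{transport} and \eqref{HPhi}. In either case the coefficient of $\zeta$ in $e^{\psi-\psi(0)}$ is $\langle a,S\rangle+\langle S,b\rangle$, and that of $|\zeta|^2$ is $2\|a\|^2+2\|b\|^2$. Hence
\[
\psi_{\zeta\bar\zeta}(0)=2\|a\|^2+2\|b\|^2-|\langle a,S\rangle+\langle S,b\rangle|^2\ge0.
\]
Equality requires $a=cS$ and $b=\bar cS$ for a scalar $c$. Since $L$ is nilpotent, this means $a=b=0$. Statement (1) follows.

Suppose equality holds in case (2). Then $LS=0$ and $L^*S=S^\dagger$. Applying $\dagger$ gives $L^*S^\dagger=0$ and $LS^\dagger=S$. So $D=[L,L^*]$ satisfies $DS=S$ and $DS^\dagger=-S^\dagger$. Let $L_k$ be the operator on forms induced by $B(B^*B)^k$. Since $B^2=0$, we have $[D,L_k]=2L_{k+1}$. By induction $L_kS^\dagger=S$ for all $k$. But $\|L_k\|\le5\beta(\eta)^{2k+1}\to0$, a contradiction.
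\end{proof}

For the rest of this section suppose that $\Omega/\Gamma$ has finite volume. The flow $g^\theta_t$ is the Hamiltonian flow of $H$ for the form $\re(e^{-i\theta}\omega)$. It preserves $H$ and Lebesgue measure, and commutes with positive dilations. All these flows therefore preserve one smooth, finite measure on $\Sigma/\Gamma$.

Call $\eta\in\Sigma$ \emph{recurrent in the direction $\theta$} if $\chi_kg^\theta_{t_k}\eta\to\eta$ for some $t_k\to\infty$ and $\chi_k\in\Gamma$. When $\theta=0$ we simply say \emph{recurrent}. By the theorems of Poincar\'e and Fubini, almost every $\eta$ is recurrent, and is recurrent in almost every direction.

\begin{lemma}\label{integrate}
Let $\Sigma_1\subseteq\Sigma$ be a Borel set invariant under $\Gamma$ and the flows. Let $\psi_\eta$, $\eta\in\Sigma_1$, be a measurable $\Gamma$-invariant family of smooth subharmonic functions on $\D$ whose first and second derivatives at $0$ are uniformly bounded. Suppose that $\psi_{g_t^\theta\eta}-\psi_\eta\circ m_\zeta$ is constant for $\zeta=e^{i\theta}\tanh t$. Then $\Delta\psi_\eta(0)=0$ for almost every $\eta\in\Sigma_1$.
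\end{lemma}
\begin{proof}
Put $f(t,\eta)=\frac d{dt}\psi_\eta(e^{i\theta}\tanh t)$. Then $f(t,\eta)=f(0,g_t^\theta\eta)$, so the integral of $f(t,\cdot)$ over $\Sigma_1/\Gamma$ is independent of $t$. Since $f$ and $f_t$ are bounded, the integral of $f_t(0,\cdot)$ is zero. Add the results for $\theta=0$ and $\theta=\pi/2$.
\end{proof}

Apply this to $\log\tau\circ\Phi_\eta$ on the open set $\Sigma\cap\{\tau>0\}$, using \eqref{mob} and Lemma \ref{lap}(2).

\begin{corollary}\label{Tzero}
If $\Omega$ has a quotient of finite volume then $T=0$ on $\Yr$.
\end{corollary}

\section{A characterization of the ball}\label{ball}

\begin{theorem}\label{main}
Let $\Omega$ be a Lempert domain in $\C^n$ that has a quotient of finite volume. The following statements are equivalent.
\begin{enumerate}
\item $\Omega$ is biholomorphic to $\B_n$.
\item For some $x\in\Omega$, the Carath\'eodory metric is smooth and strongly convex near every nonzero tangent vector at $x$.
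\item For every $x$ in some nonempty open set, the singular covectors at $x$ form a set of zero $(2n-2)$-dimensional Hausdorff measure.
\end{enumerate}
\end{theorem}

The proof needs three lemmas. The first uses Shiffman's theorem \cite{Sh} that holomorphic functions extend across closed subsets of $\C^n$ of zero $(2n-2)$-dimensional measure.

\begin{lemma}\label{fibre}
Suppose that $T=0$ on $\Yr$ and that the singular covectors at $x$ have zero $(2n-2)$-dimensional measure. Then $\beta=0$ at every regular covector at $x$.
\end{lemma}
\begin{proof}
Put $\alpha=\partial H/H$. By Lemma \ref{curv} and the vanishing of $Q|_N$,
\[
Q(u_0,\dots,u_4)=-\sum_{j=0}^4\alpha(u_j)R(u_0,\dots,\widehat{u_j},\dots,u_4).
\]
If $u_1,\dots,u_4\in\ker\lambda$ then $\alpha(\sigma u_j)=0$, and so
\[
(\nabla_{\bar w}R)(u_1,\dots,u_4)=\overline{Q(w,\sigma u_1,\dots,\sigma u_4)}=-\overline{\alpha(w)}R(u_1,\dots,u_4).
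\]
That is, \emph{$HR$ is a holomorphic quartic form on $\ker\lambda$}.

We now work in the fibre over $x$. A holomorphic function on its regular part that is homogeneous of degree $d$ extends to $\C^n$. It is therefore zero if $d<0$ and constant if $d=0$. Let $u,u',u'',z$ denote constant vertical fields. For a skew-symmetric matrix $A$ let $w_A=\sum(A\xi)_j\,\partial/\partial x_j$. These fields and the vertical ones span $\ker\lambda$.

The function $HR(u,u,u,u)$ has degree $-2$, so it vanishes. The function $HR(u,u',u'',w_A)$ has degree $0$, so it is a constant trilinear form in $u,u',u''$. It vanishes when $u=\xi$, for every regular $\xi$, and hence it is zero. Since also $R(W,\cdot)=0$, we obtain $R(u,u',u'',\cdot)=0$. Thus $C(u,u',u'')$ is holomorphic. It has degree $-2$, and so vanishes. In other words $\nabla_uu'$ is vertical.

For $w,w'\in\ker\lambda$, the number $q_\xi(u,u',w,w')=HR(u,u',w,w')$ now depends only on the projections of $w,w'$ to $\xi^\perp\subset T_x\Omega$. It has degree $0$ in $\xi$. By using the fields $w_A$ as local frames we extend $q$ holomorphically to all $\xi\ne0$.

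For fixed $u,u'$ and $w\ne0$, the function $\xi\mapsto q_\xi(u,u',w,w)$ is constant on the projective space of $w^\perp$. If $u\cdot w=0$, the choice $\xi=u$ shows that it is zero. Therefore
\[
q_\xi(u,u',w,w)=c\,(u\cdot w)(u'\cdot w).
\]
Here $c$ is a holomorphic function on the compact connected manifold of pairs $([\xi],[w])$ with $\xi\cdot w=0$, so it is constant.

Since $\sigma z-\overline{\alpha(z)}W\in\ker\lambda$, polarization and \eqref{basic} give
\begin{align*}
\partial_{\bar z}C(u,u,w_A)&=R(u,u,w_A,\sigma z)\\
&=\frac{2c}H(u\cdot A\xi)\big(H_{u\bar z}-\overline{\alpha(z)}H_u\big)=2c\,(u\cdot A\xi)\,\partial_{\bar z}\alpha(u).
\end{align*}
Hence
\[
\Theta(u,u')=\big(\nabla_uu'-c\,\alpha(u)u'-c\,\alpha(u')u\big)\cdot A\xi
\]
is holomorphic of degree $0$, and so is a constant symmetric bilinear form. At the point $\xi$ take $u'=\xi$. There $\alpha(u')=\frac12$, and $\nabla_uu'=-\frac12u$ because $\nabla_uV=u$. Thus
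\[
\Theta(u,\xi)=-\tfrac12(1+c)\,u\cdot A\xi.
\]
The left side is symmetric in $u,\xi$ and the right side is skew. Therefore $c=-1$ and $\Theta=0$, for every $A$.

It follows that $\nabla_uu+2\alpha(u)u=sV$ for some scalar function $s$. Apply first $\partial H$ and then $h(\cdot,z)$:
\[
H_{uu}+2H_u^2/H=sH,\qquad H_{uu\bar z}+2H_uH_{u\bar z}/H=sH_{\bar z}.
\]
These equations imply that $\partial_{\bar z}(H_{uu}/H+H_u^2/H^2)=0$. The function in parentheses has degree $-2$, so it vanishes. In particular $H_{uu}=0$ for $u\in P$.
\end{proof}

\begin{lemma}\label{local}
If $\beta=0$ near a regular covector $\eta$, then near $\eta$ the function $H$ is dual to a K\"ahler metric of constant holomorphic curvature $-4$.
\end{lemma}
\begin{proof}
By hypothesis and homogeneity, $(H^2)_{\xi_i\xi_j}=0$. So $H^2$ is locally a positive Hermitian form in $\xi$, and $\gamma$ agrees with a smooth Hermitian metric on an open set of vectors. By \eqref{flow}, each vector $X$ in this set is tangent to a totally geodesic complex curve of curvature $-4$.

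Let $\nabla^0$ be the Levi-Civita connection of this metric and $J$ the complex structure. Then $(\nabla^0_XJ)X=0$, and the plane spanned by $X,JX$ has curvature $-4$. Both identities are polynomial in $X$, so they hold for all $X$. Thus $(\nabla^0_XJ)X'$ is skew in $X,X'$, which gives $\nabla^0_{JX}J=-J\nabla^0_XJ$. Integrability of $J$ gives the same identity with the opposite sign. Hence $\nabla^0J=0$.
\end{proof}

\begin{lemma}\label{global}
If $\Omega$ has a quotient of finite volume and $\beta=0$ on a nonempty open subset of $\Yr$, then $\Omega$ is biholomorphic to $\B_n$.
\end{lemma}
\begin{proof}
Choose a recurrent $\eta$ near which $\beta=0$. Let $v_0$ be the vector $\partial/\partial z_1$ at $0\in\B_n$. Lemma \ref{local} provides a biholomorphic germ $f$ from $\B_n$ to $\Omega$ that takes $v_0$ to the vector dual to $\eta$ and preserves the Carath\'eodory metric on a neighbourhood $O_0$ of $v_0$. It carries geodesic discs tangent to vectors of $O_0$ to germs of complex geodesics, and so it extends along each of these discs. By Hartogs' lemma, $f$ extends to a holomorphic map from
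\[
U=\{(z_1,z')\in\B_n:|z'|<\varepsilon\}
\]
into $\Omega$, for some $\varepsilon>0$.

Let $a_t\in\Aut\B_n$ be translation by $t$ along the real geodesic tangent to $v_0$. Then $f$ preserves the metric near each vector $a_tv_0$. Let $\chi_kg_{t_k}\eta\to\eta$. For large $k$, the germ $\chi_kfa_{t_k}$ at $0$ is an isometry into the K\"ahler metric of Lemma \ref{local}. So it equals $fb_k$, where $b_k\in\Aut\B_n$ and $b_kv_0\to v_0$. With $c_k=a_{t_k}b_k^{-1}$ we have $f=\chi_kfc_k$ near $0$. The sets $c_k^{-1}U$ eventually contain any given compact subset of $\B_n$. Hence $f$ extends to a map $\B_n\to\Omega$ satisfying the same identity.

Let $O$ be the closed set of vectors whose length is preserved by $f$. It is invariant under the $c_k$. By Schwarz's lemma, a geodesic disc tangent to a nonzero vector of $O$ is mapped to a complex geodesic, so all its tangent vectors lie in $O$. Call a point of $\partial\B_n$ \emph{good} if every real geodesic ending there has its tangent vectors in $O$. The good points form a closed set invariant under the $c_k$.

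A geodesic ending at $(1,0)$ is asymptotic to $a_tv_0$. It therefore passes through $c_kO_0$ for large $k$, and so $(1,0)$ is good. The same argument applies to every recurrent vector near $-v_0$, and such vectors are dense. Hence a neighbourhood of $(-1,0)$ is good. Its images under the $c_k$ cover $\partial\B_n\setminus\{(1,0)\}$, and so every point is good.

Thus $f$ maps every geodesic disc to a complex geodesic, and it preserves the Carath\'eodory distance. It is therefore injective and has closed image. Its image is also open, and so equals $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2). Since $\Yr$ is open and invariant under dilations, (2) implies that there are no singular covectors over a neighbourhood of $x$, which gives (3). If (3) holds, then Corollary \ref{Tzero} and Lemma \ref{fibre} show that $\beta=0$ on a nonempty open subset of $\Yr$. Lemma \ref{global} gives (1).
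\end{proof}

\section{A characterization of $\B_2$ via Carath\'eodory extremals}\label{two}

So far only the differentials of Carath\'eodory extremals along geodesics have mattered. We now use the fact that these functions are defined on the whole domain.

\begin{theorem}\label{surface}
Let $\Omega$ be a Lempert domain in $\C^2$ that has a quotient of finite volume. Then $\Omega$ is biholomorphic to $\B_2$ if and only if its Carath\'eodory metric is smooth and strongly convex near at least one nonzero tangent vector.
\end{theorem}

Necessity is clear. For sufficiency, by Lemma \ref{global}, it is enough to prove that $\beta=0$ on $\Yr$. Let $Y'$ be the set of $\eta\in\Yr$ for which $P$ is not constant along $\Phi_\eta$. It is open, and invariant under $\Gamma$, dilations and the flows. \emph{We assume for the rest of the section that $Y'$ is nonempty}, and seek a contradiction. Put $\Sigma'=\Sigma\cap Y'$. The zeros of $\beta$ on each curve $\Phi_\eta$ in $Y'$ are isolated, so $\beta>0$ almost everywhere on $\Sigma'$.

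\subsection{Flat coordinates}
Here $N$ has rank two. Where $\beta>0$, the operators $B,B^*$ generate $\mathfrak{sl}(N)$, which annihilates no nonzero linear form and no nonzero symmetric quartic form. By Lemmas \ref{transport}, \ref{lap}(1) and \ref{integrate}, applied to $\log\|HR\|^2$, we have $\beta=0$ on the open invariant set where $R\ne0$. Hence $\nabla$ is flat on $Y'$.

A local parallel frame identifies the tangent spaces of $Y'$ with $\C^4$ in such a way that $\sigma$ is complex conjugation and $\omega=i\omega_0$, where $\omega_0$ is a real symplectic form. By \eqref{nabla}, the components of $V$ form a holomorphic chart $y$ whose differential is this identification. We continue the chart along paths when necessary. Dilation by $c^2$ multiplies $y$ by $c$. Writing $y=p+ip'$ with $p,p'$ real, we have from \eqref{basic}, \eqref{ode} and \eqref{flow}
\begin{equation}\label{flat}
\begin{gathered}
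H=h(y,y)=\omega_0(p,p'),\qquad\lambda=\tfrac12\omega(y,dy),\\
\Phi_y(\zeta)=y+\zeta\bar y,\qquad g_ty=e^tp+ie^{-t}p'.
\end{gathered}
\end{equation}

Let $\eta\in\Sigma'$ have coordinate $y$, and let $\ph=\pi\circ\Phi_\eta$. Let $\ell\in N$ be nonzero, with $h(\ell,\ell)\le0$. On the tangent planes of the surface
\[
(\zeta,z)\mapsto y+\zeta\bar y+z\ell
\]
we have $h\le0$, whereas $h$ is positive definite on vertical vectors. So $(\zeta,z)$ are holomorphic coordinates on $\Omega$ near $\ph(\D)$. Denote the first coordinate by $G_\ell$. Since $\lambda$ restricts to $d\zeta$, the surface is the graph of $dG_\ell$.

\begin{prop}\label{extend}
For all such $\eta$ and $\ell$, the function $G_\ell$ extends to a holomorphic map $\Omega\to\D$.
\end{prop}
\begin{proof}
Let $F$ be a Carath\'eodory extremal for $\eta$. The graph of $dF$ is Lagrangian and contains $\Phi_\eta$. Its tangent plane at $\Phi_\eta(\zeta)$ is therefore $\C\Phi_\eta'\oplus\Lambda(\zeta)$, where $\Lambda(\zeta)$ is a line in $N$ depending holomorphically on $\zeta$. The left side of \eqref{SP} has a maximum along $\ph$, so $h\le0$ on $\Lambda(\zeta)$. For a unit vector $u\in P(0)$ we can write
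\[
P(\zeta)=\C(u+Z(\zeta)\bar u),\qquad\Lambda(\zeta)=\C(\bar u+E(\zeta)u),
\]
with $|Z|<1$ and $|E|\le1$. If $\Lambda(0)$ is spanned by a real vector then $|E(0)|=1$, and $\Lambda$ is constant.

Let $\mathcal L_\eta$ be the set of real lines that arise as $\Lambda(0)$ for some extremal $F$. Composing $F$ with an automorphism of $\D$ changes $\Lambda$ only by a dilation, since $\lambda=0$ on $\Lambda$. Thus $\mathcal L_\eta$ is parallel along the flows. It is also equivariant under $\Gamma$, and by Montel's theorem it has closed graph.

\emph{Step 1: $\mathcal L_\eta$ is nonempty.} It is enough to prove this for almost every $\eta$. So assume that $\beta(\eta)>0$ and that $\eta$ is recurrent in almost every direction. Choose such a direction $\theta$ for which $Z$ and $E$ have nontangential limits at $e^{i\theta}$ and the limit of $1-ZE$ is nonzero. Then $(1-|\zeta|^2)Z'(\zeta)\to0$ along the radius. At the return points $\zeta_k=e^{i\theta}\tanh t_k$, however,
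\[
\frac{(1-|\zeta_k|^2)|Z'(\zeta_k)|}{1-|Z(\zeta_k)|^2}=\beta(\Phi_\eta(\zeta_k))\to\beta(\eta)>0.
\]
Hence $|Z(\zeta_k)|\to1$. For nonzero $u'\in P(\zeta_k)$ and $\ell\in\Lambda(\zeta_k)$ it follows that
\[
\frac{4|h(u',u')h(\ell,\ell)|}{|\omega(u',\ell)|^2}=\frac{(1-|Z|^2)(1-|E|^2)}{|1-ZE|^2}(\zeta_k)\to0.
\]
The left side is invariant under dilations and $\Gamma$. The function $m_{\zeta_k}^{-1}\circ F\circ\chi_k^{-1}$ is an extremal for $\chi_kg^\theta_{t_k}\eta$. A subsequence of these functions converges to an extremal for $\eta$ such that $h=0$ on $\Lambda(0)$. This line is real.

\emph{Step 2: $\mathcal L_\eta$ contains every real line in $N$.} The real lines form the boundary circle of the disc of positive lines. Let $\nu(\eta)$ be the largest harmonic measure, at $P(0)$, of an arc complementary to $\mathcal L_\eta$, and let $\nu(\eta)=0$ if there is no such arc.

If $\nu(\eta)>0$, the harmonic measure of a largest arc at $P(\zeta)$ is a positive harmonic function of $\zeta$. It equals $\nu(\eta)$ at $0$, is at most $\nu(g_t^\theta\eta)$ at $e^{i\theta}\tanh t$, and is nonconstant unless $\nu(\eta)=1$. Hence
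\[
\nu(\eta)^2\le\frac1{2\pi}\int_0^{2\pi}\nu(g_1^\theta\eta)^2\,d\theta,
\]
with strict inequality when $0<\nu(\eta)<1$. The two sides have the same integral over $\Sigma'/\Gamma$. So $\nu\in\{0,1\}$ almost everywhere.

On the invariant set where $\nu=1$, the set $\mathcal L_\eta$ consists of a single line. Let $\ell$ be a real unit vector in it. Apply Lemmas \ref{lap}(1) and \ref{integrate} to $\log\|\omega(\ell,\cdot)\|^2$. They show that $\beta=0$ almost everywhere on this set, which is therefore null. Thus $\nu=0$ almost everywhere, and hence everywhere, since the graph of $\mathcal L$ is closed.

\emph{Step 3: if $\Lambda=\C\ell$ with $\ell$ real, then $F=G_\ell$.} The graphs of $dF$ and $dG_\ell$ are tangent along $\Phi_\eta$. If the functions differ, then
\[
F=\zeta+c(\zeta)z^k+O(z^{k+1}),\qquad k\ge3,\quad c\not\equiv0.
\]
For $a\in\C$ and small $\varepsilon>0$, equation \eqref{flat} shows that the complex geodesic determined by $y+\varepsilon a\ell$ is given, on compact subsets of $\D$, by $z=\varepsilon b$, where $b=a+\bar a\zeta$. Its composition with $F$ is a self-map $\zeta+\varepsilon^kcb^k+O(\varepsilon^{k+1})$ of $\D$. By the Schwarz--Pick lemma,
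\[
\re\big((1-|\zeta|^2)(cb^k)'+2\bar\zeta cb^k\big)\le0.
\]
Fix $\zeta$. Since $(1-|\zeta|^2)\bar a=\bar b-\bar\zeta b$, this inequality has the form
\[
\re\big(c_1b^k+kc(\zeta)b^{k-1}\bar b\big)\le0\qquad\text{for all }b\in\C.
\]
On $|b|=1$ the left side is a trigonometric polynomial of mean zero, so it vanishes identically. Thus $c(\zeta)=0$ for every $\zeta$, a contradiction.

\emph{Step 4: general $\ell$.} We may take $\ell=\bar u+su$ with $|s|\le1$. For $x$ near $\ph(0)$, the function $G_{\bar u+su}(x)$ is holomorphic in $s$ on the closed disc. For $|s|=1$ it extends to a map $\Omega\to\D$, by Steps 2 and 3. By Vitali's theorem the extension depends continuously on $s$. Its Poisson integral in $s$ is the required extension for $|s|<1$.
\end{proof}

\subsection{An entire family of extremals}
Fix a recurrent $\eta\in\Sigma'$, with coordinate $p+ip'$. Let $\|\cdot\|_t$ be the norm on $N$ at $g_t\eta$. By the first two sentences of the proof of Lemma \ref{lap}, $|\frac d{dt}\log\|u\|_t|\le\beta(g_t\eta)$. By recurrence, $\int_0^\infty(1-\beta(g_t\eta))\,dt=\infty$. Therefore
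\begin{equation}\label{gap}
\|u\|_t\le o(e^t)\|u\|_0,\qquad\|u\|_0\le o(e^t)\|u\|_t\qquad(t\to\infty),
\end{equation}
uniformly in $u\in N$.

Suppose that $x\mapsto\Pi_x$ is a holomorphic family of Lagrangian planes in $\C^4$. For $y\in\Pi_x$, extend $y$ to a local holomorphic section and put $q_x(y)=\frac12\omega(y,dy)\in T_x^*\Omega$. This covector is independent of the extension, and $q_x$ is a homogeneous quadratic map.

\begin{lemma}\label{planes}
There is a holomorphic family of Lagrangian planes $\Pi_x$, $x\in\Omega$, with the following properties. Near the orbit $g_t\eta$, the fibre of $\pi$ over $x$ is an open subset of $\Pi_x$ in the chart $y$. Moreover, for every $x\in\Omega$ there is a $y\in\Pi_x$ such that $\re y=p$ and
\begin{equation}\label{norming}
H(x,q_x(y))=h(y,y).
\end{equation}
\end{lemma}
\begin{proof}
At the return times $t_k$ there are flat charts of a uniform size about $g_{t_k}\eta$. In particular the points with coordinates $e^{t_k}p+ie^{-t_k}p'+iu$ are defined in $\Sigma'$ for real $u\in N$ with $\|u\|_{t_k}<\varepsilon$. Apply $g_{-t_k}$ and use \eqref{gap}. We find that the inverse chart continues along the whole plane
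\[
\{p+i(p'+u):u\in N\text{ real}\}.
\]

Choose coordinates $(a_1,a_2;b_1,b_2)$ from a real basis in such a way that $h(y,y)=\im(\bar a\cdot b)$, $p=(0,0;1,0)$ and $p'=(-1,0;0,0)$. Starting from the above plane, move along the curves $\Phi$ and dilate. For each $s=r+iw\in\C$ and each $z$ with $\im z>0$ we obtain a point $J(s,z)\in Y'$ with coordinate $(1,w;z,r)$. Put $j=\pi\circ J$.

On the plane $a_1=b_2+ia_2=0$ we have $h\le0$, so this plane is transverse to the fibres of $\pi$. Hence, for $(s,x)$ near $(s_0,j(s_0,z_0))$, there is a unique point $y(s,x)$ near $J(s_0,z_0)$ that lies over $x$ and satisfies
\[
a_1=1,\qquad b_2+ia_2=s.
\]
It depends holomorphically on $(s,x)$. Put $G(s,x)=b_1-sa_2$. As $\lambda$ vanishes on fibres, $db_1+a_2\,db_2=b_2\,da_2$ for fixed $x$. It follows that
\begin{equation}\label{Gs}
\partial G/\partial s=-2a_2.
\end{equation}

The vector $\ell=(0,1;s,-i)$ lies in $N$ at $J(s,z)$, it satisfies $h(\ell,\ell)=-1$, and
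\[
y(s,x)=(1,w;G+ws,r)+(a_2-w)\ell.
\]
So, for fixed $s$, the function $G+ws$ is the Cayley transform of the function $G_\ell$ attached to the geodesic $j(s,\cdot)$. By Proposition \ref{extend}, $G(s,\cdot)$ extends to $\Omega$, and
\begin{equation}\label{growth}
\im G(s,x)+(\im s)^2>0\qquad(s\in\C,\ x\in\Omega).
\end{equation}

By Vitali's theorem $G$ is continuous on $\C\times\Omega$. Its integral in $s$ around a small triangle vanishes for an open set of $x$, and hence for all $x$. So $G$ is entire in $s$. By \eqref{growth} and the Borel--Carath\'eodory inequality,
\[
G(s,x)=c_0(x)+2c_1(x)s+c_2(x)s^2,
\]
where the $c_k$ are holomorphic on $\Omega$. By \eqref{Gs},
\[
y(s,x)=(1,-c_1;c_0,ic_1)+s\,(0,-c_2;c_1,1+ic_2).
\]
Let $\Pi_x$ be the plane spanned by these two vectors. The fibres of $\pi$ are locally cones in the chart $y$. Hence, near every point $J(s,z)$, the fibre over $x$ is open in $\Pi_x$. By the identity theorem all the planes $\Pi_x$ are Lagrangian.

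We claim that $j$ is surjective. The quadratic part in $s$ of the left side of \eqref{growth} is $\im((c_2-\frac i2)s^2)+\frac12|s|^2$. Therefore $|c_2-\frac i2|\le\frac12$ on $\Omega$. On the image of $j$ the inequality is strict, because $h$ takes the positive value $\im c_2-|c_2|^2$ on the second spanning vector. By the maximum principle it is strict everywhere. So the left side of \eqref{growth} has a unique critical point $s(x)$, which depends continuously on $x$.

If $x=j(s,z)$ then $a_2=\im s$, and \eqref{Gs} shows that $s(x)=s$. Also $z=G(s,x)+s\im s$. Thus $j$ has a continuous left inverse defined on $\Omega$. Its image is therefore closed, and it is open by invariance of domain. This proves the claim.

Finally, let $x=j(s,z)$ and $y=(1,w;z,r)$. By \eqref{flat}, $(x,q_x(y))$ is the covector $J(s,z)$, and \eqref{norming} holds. It then holds also for $-iy/\im z$, whose real part is $p$.
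\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Apply Lemma \ref{planes} to all recurrent points near $\eta$, in the same chart. By the identity theorem they give the same family $\Pi$. Put $x_t=\pi(g_t\eta)$. The plane $\Pi_{x_t}$ is positive, so $\re:\Pi_{x_t}\to\mathbb R^4$ is bijective. Recurrent points are dense. Hence there is an open double cone $O$ about $\mathbb Rp$, independent of $t$, such that \eqref{norming} holds at $x_t$ whenever $\re y\in O$.

Any $y\in\Pi_{x_t}$ has the form $c(e^tp+ie^{-t}p')+u$, with $c\in\C$ and $u$ in the space $P$ at $g_t\eta$. Then
\[
e^{-t}\re y=(\re c)\,p-e^{-2t}(\im c)\,p'+e^{-t}\re u.
\]
Fix $c$ with $\re c\ne0$ and keep $\|u\|_t$ bounded. By \eqref{gap}, $\re y\in O$ for all large $t$.

Near the orbit, $\Pi$ is the bundle of vertical vectors and $q$ is its second fundamental form: $q(y)\cdot\pi_*w=\frac12\omega(y,\nabla_wy)$. This expression is continuous and $\Gamma$-equivariant. We may therefore apply $\chi_k$ at the return times and pass to the limit. We conclude that \eqref{norming} holds at $x_0$ whenever $\re c\ne0$, and so, by continuity, for every $y\in\Pi_{x_0}$.

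In particular the two components of $q_{x_0}$ have no common zero except $0$. Their pencil therefore contains two independent squares, and in suitable linear coordinates $q_{x_0}(y)=(y_1^2,y_2^2)$. By \eqref{norming}, $h$ is invariant under $y_2\mapsto-y_2$, so it is diagonal. Thus
\[
H(x_0,\xi)=k_1|\xi_1|+k_2|\xi_2|
\]
for some $k_1,k_2>0$. This norm is nowhere strongly convex, which contradicts the regularity of $\eta$. Hence $Y'$ is empty.
\end{proof}

\section{Finsler metrics with complex geodesics}\label{fins}

Let $\gamma$ now be any complex Finsler metric on a connected complex manifold $X$ that is smooth and strongly convex at all nonzero vectors. Define $H$ and volume as in Section \ref{prelim}.

\begin{defin}
The metric $\gamma$ has \emph{complex geodesics in all directions} if every unit vector is $\ph'(0)$ for some holomorphic $\ph:\D\to X$ that maps unit speed geodesics to unit speed geodesics.

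It has \emph{bounded geometry} if there is a constant $k$ such that every point is the centre of a holomorphic chart with the following property. At the centre, for $|v|=1$, the derivatives of $\gamma^2$ in $(x,v)$ of order at most five are bounded by $k$, and its real Hessian in $v$ is at least $1/k$.
\end{defin}

\begin{theorem}\label{finsler}
Suppose that $\gamma$ has complex geodesics in all directions, and has either finite volume or bounded geometry. Then $\gamma$ is a complete K\"ahler metric of constant holomorphic curvature $-4$, and $X$ is covered by $\B_n$.
\end{theorem}
\begin{proof}
Given $\eta$ with $H(\eta)=1$, let $\ph$ be tangent to the dual unit vector. Let $\Phi_\eta(\zeta)$ be the covector at $\ph(\zeta)$ of norm $1-|\zeta|^2$ that takes the value $1$ on $\ph'(\zeta)$. Hamilton's equations for the images of the diameters are \eqref{flow}. They give $\partial_\zeta\Phi_\eta(0)=W$ and $\partial_{\bar\zeta}\Phi_\eta(0)=0$. Replacing $\ph$ by $\ph\circ m_\zeta$ gives \eqref{mob}. Differentiating \eqref{mob} at $w=0$ shows that $\Phi_\eta$ is holomorphic and satisfies \eqref{ode}.

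Here $\Yr=Y$, so Proposition \ref{propagate} is not needed. The other results of Sections \ref{cot} and \ref{sub}, and Lemmas \ref{fibre} and \ref{local}, use only the identities just established. It therefore suffices to prove that $\tau=0$. For finite volume this is the argument of Corollary \ref{Tzero}.

Suppose that $\gamma$ has bounded geometry. Then $\sup\beta<1$, and in the given charts the derivatives of $H$ of order at most five are bounded on unit covectors. So is $h^{-1}$, because $\sigma^{-1}=\sigma$. Hence $\tau$ is bounded. Suppose that $\tau(\eta)>0$, and let $\psi=\log\tau\circ\Phi_\eta$. By Lemma \ref{lap}(2), compactness and \eqref{mob}, there is a $c>0$ such that $(1-|\zeta|^2)^2\psi_{\zeta\bar\zeta}\ge c$ on $\D$. Then $\psi+c\log(1-|\zeta|^2)$ is subharmonic and tends to $-\infty$ at the boundary, which is impossible.

Thus $\gamma$ is K\"ahler of constant holomorphic curvature $-4$. It is complete because its geodesics are defined for all time.
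\end{proof}

\begin{corollary}
Let $\Omega$ be a Lempert domain whose Carath\'eodory metric is everywhere smooth and strongly convex. If this metric has bounded geometry, and in particular if $\Omega/\Aut\Omega$ is compact, then $\Omega$ is biholomorphic to $\B_n$.
\end{corollary}
\begin{proof}
The covering $\B_n\to\Omega$ maps geodesic discs to complex geodesics. These have left inverses, so the covering is injective.
\end{proof}

\section{Concluding remarks}

The Teichm\"uller metric marks the limit of the method of Section \ref{ball}. It has complex geodesics in all directions and a quotient of finite volume, and its dual, the $L^1$ norm on quadratic differentials, is smooth and strongly convex off a complex hypersurface. So an argument that uses only geodesics and their dual maps cannot allow a hypersurface of singular covectors in Theorem \ref{main}(3).

Theorem \ref{surface} passes this limit by using the extremal functions themselves. Applied to the Teichm\"uller space of the five-punctured sphere, which is a domain in $\C^2$ with discrete automorphism group, it shows that the Carath\'eodory and Teichm\"uller metrics differ there. This fact is due to Markovic \cite{Ma}.

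Two problems remain. We do not know whether one regular covector suffices when $n\ge3$. We also do not know whether every Lempert domain with a quotient of finite volume is symmetric. The symmetric domains of higher rank have no regular covectors, and so they lie outside the scope of our theorems. By Theorem \ref{surface}, a counterexample in $\C^2$ could have no regular covectors either.

\end{document}
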